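\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\def\End{\mathop{\rm End}\nolimits}
\def\ev{\mathop{\rm ev}\nolimits}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\barT}{{\overline T}}
\newcommand{\barD}{{\overline D}}

\begin{document}
\title{Generalized holomorphic bundles\\ and Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{{\it Subject classification}: {Primary 53D18}}

\section{Introduction}
A generalized holomorphic bundle, in the sense of Gualtieri \cite{G}, carries an analogue of the Dolbeault complex, the $\barD$-complex. Hitchin \cite[Theorems 7 and 8]{H} computed its cohomology over a compact complex $m$-manifold $M$, possibly twisted by a cocycle of closed $(1,1)$-forms. He assumes that the spectral sheaf is a line bundle on a submanifold $S\subset TM$ transverse to the zero section $Z$. Then only degree $m$ survives, and each point of $S\cap Z$ contributes a line. We give a short proof of this theorem which treats all ranks and all twists at once.

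The proof in \cite{H} begins in rank one, where the Dolbeault lemma and the Koszul resolution are combined into a Poincar\'e lemma, which is globalized by a \v Cech argument. Higher rank is reached through the vanishing of higher direct images, and the twisted case needs a further discussion because there is no double complex. Related results are proved with Koszul complexes and spectral sequences: see Carrell and Lieberman \cite{CL} for vector fields, Arapura \cite[Section 7]{A} for Higgs sheaves, and Bruzzo and Rubtsov \cite{BR} for Atiyah algebroids. One can shorten such arguments by using the cohomology sheaves of the $\barD$-complex, but one still needs the local solvability of $\bar\partial$, the exactness of the Koszul complex, and sheaf cohomology to pass from local to global.

Here we solve no differential equation and use no sheaf cohomology. We simply send a smooth section to its Taylor series at the points of $S\cap Z$. One anticommutator shows that the kernel of this map has no cohomology. A second shows that the cohomology of the series at each point is spanned by one monomial. The twist is harmless because the first homotopy is a bundle map, which can be patched by a partition of unity, and the second lives at a single point. The isomorphism of the theorem turns out to be evaluation.

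The individual devices are old. The separation into flat and formal parts is standard in Poisson cohomology: see Roytenberg \cite{R}, who follows Ginzburg, and M\u arcu\c t and Zeiser \cite{MZ}. The first homotopy is a matrix version of one which goes back to Bott \cite{B}, and which Li, Li and Saito \cite{LLS} use for a function with isolated critical points. The second is the classical Euler homotopy for the formal de Rham and Koszul complexes. Our contribution is to combine them, expanding in holomorphic coordinates on $S$ and antiholomorphic coordinates on $M$.

\section{Twisted co-Higgs bundles}
This section recalls from \cite{H} the objects which appear in the theorem.

\subsection{The complex}
Let $M$ be a compact complex manifold of dimension $m$, with holomorphic tangent bundle $T$ and canonical bundle $K_M$. Let $B_{\alpha\beta}$ be a 1-cocycle of closed real $(1,1)$-forms for a covering $\{U_\alpha\}$; the untwisted case is $B_{\alpha\beta}=0$. Gluing the bundles $\barT^*\oplus T$ over the $U_\alpha$ by $\xi+X\mapsto \xi+i_XB_{\alpha\beta}+X$ gives an extension
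\begin{equation}\label{ext}
0\rightarrow \barT^*\rightarrow E^{0,1}\rightarrow T\rightarrow 0.
\end{equation}

A twisted generalized holomorphic bundle is a $C^\infty$ vector bundle $V$ with a section $\phi$ of $\End V\otimes T$ and, over each $U_\alpha$, a holomorphic structure $\bar\partial_\alpha$ for which $\phi$ is holomorphic. These satisfy $\bar\partial_\beta=\bar\partial_\alpha+i_\phi B_{\alpha\beta}$, and the components of $\phi=\phi^j\,\partial/\partial z_j$ commute. Repeated indices are summed.

The $\barD$-complex is $A^\bullet=C^\infty(M,V\otimes\Lambda^\bullet E^{0,1})$. In holomorphic coordinates and a $\bar\partial_\alpha$-holomorphic frame of $V$ its differential is
\begin{equation}\label{D}
\barD=\bar e_j\frac{\partial}{\partial\bar z_j}+\phi^je_j,
\end{equation}
where $\bar e_j$ and $e_j$ are exterior multiplication by $d\bar z_j$ and $\partial/\partial z_j$. Let $\bar\iota_j$ and $\iota_j$ be the dual contractions, and write $\{a,b\}=ab+ba$. Then
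$$\{e_j,\iota_k\}=\{\bar e_j,\bar\iota_k\}=\delta_{jk}$$
and all other anticommutators among these $4m$ operators vanish.

\subsection{The spectral data}\label{spec}
Let $y_1,\dots,y_m$ be the fibre coordinates on $TM$, so that $t=y_j\,\partial/\partial z_j$ is the tautological section. We assume from now on that the spectral sheaf is a line bundle, over the gerbe described below, on an $m$-dimensional submanifold $S\subset TM$ which is transverse to $Z$ and whose projection $\pi:S\rightarrow M$ is finite.

With the conventions of \cite[Section 3.2 and the proof of Theorem 7]{H}, this means that there are line bundles $L_\alpha$ on $\pi^{-1}(U_\alpha)$ such that
$$(V,\bar\partial_\alpha)=\pi_*L'_\alpha,\qquad L'_\alpha=L_\alpha^*K_SK_M^*,$$
and $\phi^j$ is multiplication by $y_j$. Since $\pi$ is finite, a germ of $L'_\alpha$ along a fibre of $\pi$ is a germ at each point of that fibre. After trivializing $L'_\alpha$ near these points we therefore have
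\begin{equation}\label{stalk}
\cO(V)_x\cong R_x=\bigoplus_{\pi(s)=x}\cO_{S,s}.
\end{equation}
Put $P=S\cap Z$, a finite set which we also regard as a subset of $M$. Transversality says that for each $s\in S$
\begin{itemize}
\item either $s\notin P$, and some $y_j$ is a unit in $\cO_{S,s}$,
\item or $s\in P$, and $y_1,\dots,y_m$ are coordinates on $S$ centred at $s$.
\end{itemize}

It remains to describe the line bundle $L$ on $P$. Take coordinates $z_j$ centred at $p\in P$ and divide (\ref{stalk}) by all the $z_j$ and $y_j$. Only $s=p$ contributes, and we find that the fibre of $L'_\alpha$ at $p$ is the common cokernel
$$C_p=V_p/(\phi^1V_p+\dots+\phi^mV_p).$$
If $B_{\alpha\beta}=\bar\partial\theta_{\alpha\beta}$, the local spectral sheaves are glued by the automorphisms $\exp(i_\phi\theta_{\alpha\beta})$ of $V$. Their failure to form a cocycle is the gerbe ${\mathcal G}=\{\exp i_t(\theta_{\alpha\beta}+\theta_{\beta\gamma}+\theta_{\gamma\alpha})\}$. These functions equal $1$ on $Z$, which is the canonical trivialization of ${\mathcal G}$ there, so the same gluing maps define ordinary line bundles $L$ and $L'$ on $P$.

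Now $\exp(i_\phi\theta_{\alpha\beta})$ induces the identity on $C_p$, so $L'_p=C_p$. Moreover $dy_j$ and $dz_j$ transform by the same matrix at $p$, which identifies $K_S$ with $K_M$ there. Hence $C_p\cong L_p^*$ canonically. The projections $V_p\rightarrow C_p$ and $\Lambda^mE^{0,1}\rightarrow\Lambda^mT=K_M^*$ thus define an evaluation map
$$\ev_p:A^m\rightarrow (L^*K_M^*)_p.$$
It vanishes on $\barD A^{m-1}$, because the first term of (\ref{D}) contains a $d\bar z_j$ and the second a $\phi^j$.

\section{$\barD$-cohomology}
We shall use the following observation. Suppose that $h$ is an operator of degree $-1$ on a complex with differential $\barD$, and that $\Delta=\{\barD,h\}$ is bijective. Then the complex is exact: $\Delta$ commutes with $\barD$, so $\barD\sigma=0$ implies $\sigma=\barD(h\Delta^{-1}\sigma)$.

\subsection{Flat sections}
Call a section {\it flat} if it vanishes on $P$ together with all its derivatives. The flat sections form a subcomplex $F^\bullet\subset A^\bullet$.

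\begin{lemma}\label{flat}
The complex $F^\bullet$ is exact.
\end{lemma}
\begin{prf}
Take coordinates centred at $x\in M$. By (\ref{stalk}), multiplication by an element of the ring $R_x$ is a germ of a holomorphic endomorphism of $V$ which commutes with the $\phi^k$. By transversality the ideal $(y_1,\dots,y_m)\subset R_x$ contains $1$ if $x\notin P$, and contains $z_1,\dots,z_m$ if $x\in P$. In the first case write $1=a_jy_j$. In the second write $z_i=b_{ij}y_j$ and put $a_j=\bar z_ib_{ij}$. In both cases we have near $x$ a smooth section $a=a_jdz_j$ of $\End V\otimes T^*$ with
\begin{equation}\label{a}
[a_j,\phi^k]=0,\qquad a_j\phi^j=u,
\end{equation}
where $u$ is the scalar function $1$ or $|z|^2$ respectively.

Shrink each of these neighbourhoods so that it contains no point of $P$ other than $x$. The equations (\ref{a}) are pointwise linear in $(a,u)$ and do not depend on the coordinates or on $\alpha$. A partition of unity therefore gives a global solution, with $u>0$ outside $P$ and $u=|z|^2$ near each point of $P$.

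Through the projection in (\ref{ext}), contraction with $a$ is a globally defined bundle map $h=a_j\iota_j$ of degree $-1$. From (\ref{D}) and (\ref{a}),
$$\{\barD,h\}=u+N,\qquad N=\frac{\partial a_j}{\partial\bar z_k}\,\bar e_k\iota_j.$$
Here $N$ is a smooth bundle map, and $N^{m+1}=0$ since $N$ adds a factor $d\bar z_k$. Both $h$ and $N$ preserve $F^\bullet$. So does division by $u$ (extended by zero on $P$), because each derivative of $|z|^{-2}$ grows at most like a power of $1/|z|$, while each derivative of a flat section is $O(|z|^n)$ for all $n$. Hence $u+N$ is bijective on $F^\bullet$, with inverse $\sum_{r=0}^m(-N)^r/u^{r+1}$.
\end{prf}

\subsection{Taylor series}
At each $p\in P$ fix an index $\alpha$, centred coordinates and a holomorphic frame of $V$. Let $\widehat A^\bullet_p$ consist of the formal power series in $z,\bar z$ with coefficients in $V_p\otimes\Lambda^\bullet$, where $\Lambda^\bullet=\Lambda^\bullet E^{0,1}_p$. Formula (\ref{D}) makes this a complex, and applying $\ev_p$ to the constant term gives a map on $H^m(\widehat A^\bullet_p)$.

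\begin{lemma}\label{formal}
The cohomology of $\widehat A^\bullet_p$ lies in degree $m$, and $\ev_p$ maps it isomorphically to $(L^*K_M^*)_p$.
\end{lemma}
\begin{prf}
We have $\widehat A^\bullet_p=\widehat V[[\bar z]]\otimes\Lambda^\bullet$, where $\widehat V$ is the completion of $\cO(V)_p$ with respect to the ideal $(z)=(z_1,\dots,z_m)$. For $\pi(s)=p$ the local ring $\cO_{S,s}/(z)$ is finite-dimensional, being a summand of $V_p$ by (\ref{stalk}). So $(z)$ lies between the maximal ideal of $\cO_{S,s}$ and one of its powers, and $\widehat V$ is the sum of the formal power series rings $\widehat\cO_{S,s}$. Thus
$$\widehat A^\bullet_p=\bigoplus_{\pi(s)=p}\widehat\cO_{S,s}[[\bar z]]\otimes\Lambda^\bullet,\qquad \barD=\bar e_j\frac{\partial}{\partial\bar z_j}+y_je_j.$$
A summand with $s\ne p$ is exact, because $\{\barD,\iota_j\}=y_j$ is invertible on it for some $j$.

The summand with $s=p$ is $\C[[y,\bar z]]\otimes\Lambda^\bullet$. On it we take $h=\bar z_j\bar\iota_j+\iota_j\,\partial/\partial y_j$ and find
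$$\{\barD,h\}=\bar z_j\frac{\partial}{\partial\bar z_j}+y_j\frac{\partial}{\partial y_j}+\bar e_j\bar\iota_j+\iota_je_j.$$
This multiplies the monomial $\bar z^\mu y^\nu\,d\bar z_I\wedge(\partial/\partial z)_J$ by its {\it weight}
$$|\mu|+|\nu|+|I|+(m-|J|).$$
Both $\barD$ and $h$ preserve weight, so the series whose terms all have positive weight form an exact subcomplex. The complementary subcomplex is spanned by the only monomial of weight zero, $\partial/\partial z_1\wedge\dots\wedge\partial/\partial z_m$. This has degree $m$, and $\ev_p$ takes it to a generator because $1\in\cO_{S,p}$ spans $C_p$.
\end{prf}

\begin{ex}
The map $\pi$ is allowed to ramify at $p$. Take $m=1$ and let $S$ be given near $p$ by $y^2=z$. In the frame $1,y$ of $V$,
$$\phi^1=\begin{pmatrix}0&z\\1&0\end{pmatrix}.$$
In Lemma \ref{flat} we can take $a_1=\bar z\phi^1$. In Lemma \ref{formal} a pair $(f,g)$ of series in $z,\bar z$ becomes the single series $f(y^2,\bar z)+y\,g(y^2,\bar z)$.
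\end{ex}

\subsection{Evaluation}
The two lemmas give Hitchin's theorem, with an explicit isomorphism.

\begin{thm}
Let $M$ be a compact complex manifold of dimension $m$ and $(V,\phi)$ a generalized holomorphic bundle on it, twisted or not. Assume that its spectral sheaf is a line bundle over the gerbe ${\mathcal G}$ on a smooth $m$-dimensional submanifold $S\subset TM$, finite over $M$ and transverse to the zero section $Z$. Let $L$ be the line bundle on $S\cap Z$ obtained from the canonical trivialization of ${\mathcal G}$ on $Z$.

Then $H^r_{\barD}(M,(V,\phi))=0$ for $r\ne m$, and evaluation gives an isomorphism
$$H^m_{\barD}(M,(V,\phi))\cong H^0(S\cap Z,L^*K_M^*).$$
\end{thm}
\begin{prf}
Taking Taylor series is a map of complexes
\begin{equation}\label{taylor}
A^\bullet\rightarrow\bigoplus_{p\in P}\widehat A^\bullet_p
\end{equation}
with kernel $F^\bullet$. It is surjective by E.~Borel's lemma, whose proof we recall. Let $\sum\sigma_n$ be a series at $p$, with $\sigma_n$ homogeneous of degree $n$ in $z,\bar z$. Let $\chi$ be a cut-off function equal to $1$ near $p$ and supported in a coordinate ball which misses the rest of $P$. For $n\ge 1$ the section $\chi(z/\epsilon)\sigma_n(z)=\epsilon^n(\chi\sigma_n)(z/\epsilon)$ has $C^{n-1}$-norm $O(\epsilon)$, so we can choose $\epsilon_n\le \epsilon_0=1$ to make this norm at most $2^{-n}$. Then $\sum\chi(z/\epsilon_n)\sigma_n$ converges with all its derivatives and has the given Taylor series.

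By Lemma \ref{flat} the surjection (\ref{taylor}) has exact kernel, so it induces an isomorphism on cohomology. Lemma \ref{formal} computes the cohomology of its target.
\end{prf}

\begin{rmk}
Compactness served only to make $P$ finite. Without it $P$ is still closed and discrete. The proof then holds with a locally finite partition of unity, a locally finite family of coordinate balls, and a direct product in (\ref{taylor}). So the theorem is also true for noncompact $M$.
\end{rmk}

\begin{thebibliography}{9}
\bibitem{A} D.~Arapura, {\it Geometry of cohomology support loci II: integrability of Hitchin's map}, arXiv:alg-geom/9701014.

\bibitem{B} R.~Bott, {\it Vector fields and characteristic numbers}, Michigan Math. J. {\bf 14} (1967), 231--244.

\bibitem{BR} U.~Bruzzo and V.~N.~Rubtsov, {\it Koszul complexes and spectral sequences associated with Lie algebroids}, arXiv:2012.09953.

\bibitem{CL} J.~B.~Carrell and D.~I.~Lieberman, {\it Holomorphic vector fields and Kaehler manifolds}, Invent. Math. {\bf 21} (1973), 303--309.

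\bibitem{G} M.~Gualtieri, {\it Generalized complex geometry}, Ann. of Math. {\bf 174} (2011), 75--123.

\bibitem{H} N.~J.~Hitchin, {\it Generalized holomorphic bundles and the B-field action}, J. Geom. Phys. {\bf 61} (2011), 352--362. Numbering refers to arXiv:1010.0207.

\bibitem{LLS} C.~Li, S.~Li and K.~Saito, {\it Primitive forms via polyvector fields}, arXiv:1311.1659.

\bibitem{MZ} I.~M\u arcu\c t and F.~Zeiser, {\it The Poisson cohomology of $\mathfrak{sl}_2^*(\mathbb{R})$}, arXiv:1911.11732.

\bibitem{R} D.~Roytenberg, {\it Poisson cohomology of $SU(2)$-covariant ``necklace'' Poisson structures on $S^2$}, arXiv:math/0302036.
\end{thebibliography}

\end{document}
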